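\documentclass[a4paper,10pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dan}{d^{\mathrm{an}}}
\newcommand{\dqu}{d^{\mathrm{qu}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Optimal rates for fluctuations from a fractional averaging limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
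We study a slow motion driven by a fractional Brownian motion with Hurst parameter
$H>\frac12$, in a stationary environment evolving on the time scale $\eps$. Li, Piernot,
Sobczak and Ying proved that its rescaled deviation from the averaged motion converges in law.
We determine the rate of this convergence on path space. If the limiting noise is elliptic, the
Wasserstein distance for the supremum norm is $O(\eps^{\min(H-1/2,\,2-2H)})$. This is the exact
order unless an explicit coefficient vanishes, so there is a transition at $H=\frac56$. Without
ellipticity the optimal exponent is $\min(H-\frac12,1-H)$. We also find the optimal exponent in
every H\"older norm of order less than $\frac12$. The upper bounds hold conditionally on the
fractional Brownian motion. They need neither the Markov property of the environment nor decay
of the coefficients.

\medskip\noindent
{\scriptsize\textit{Keywords:} fractional averaging, fluctuation, rate of convergence,
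Wasserstein distance, strong approximation\\
\textit{MSC Subject classification:} 60F17, 60G22, 60H10, 60L20}
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $B$ be a fractional Brownian motion in $\R^m$ with Hurst parameter $H\in(\frac12,1)$, and let
$y$ be an independent stationary process with marginal law $\mu$. This paper concerns the equation
\begin{equation}\label{e:x}
 \dd x^\eps_t=f(x^\eps_t,y_{t/\eps})\dd B_t+g(x^\eps_t,y_{t/\eps})\dd t,
 \qquad x^\eps_0=x_0\in\R^d,\quad t\in[0,1].
\end{equation}
We write $f_1,\dots,f_m$ for the columns of $f$ and put $f_0=g$. A bar denotes the average over
the second variable with respect to $\mu$, and $\tilde f_k=f_k-\bar f_k$.

Hairer and Li \cite{HL20} proved that, as $\eps\to0$, the process $x^\eps$ converges in
probability to the solution of
$\dd\bar x=\bar f(\bar x)\dd B+\bar g(\bar x)\dd t$, $\bar x_0=x_0$. In \cite{HL22} they obtained
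a diffusion limit for the rescaled equation when $\bar f=0$. Building on both results, Li,
Piernot, Sobczak and Ying \cite[Theorem 1.1]{LPSY} showed that
\[
 z^\eps=\eps^{\frac12-H}(x^\eps-\bar x)
\]
converges in law in $C^\alpha$ for every $\alpha<\frac12$. They assume that $y$ is a Markov process
with a spectral gap, and that $f$, $g$ and their first four derivatives in $x$ decay at infinity.
Their limit can be written as the solution of
\begin{equation}\label{e:z}
 \dd z_t=D\bar f(\bar x_t)z_t\dd B_t+D\bar g(\bar x_t)z_t\dd t+a(\bar x_t)^{1/2}\dd W_t,
 \qquad z_0=0.
\end{equation}
Here $W$ is a Wiener process in $\R^d$ independent of $B$ and, with $C_H=H(2H-1)$,
\[
 a(x)=\Sigma(x)+\Sigma(x)^\top,\qquad
 \Sigma(x)=C_H\sum_{k=1}^m\int_0^\infty t^{2H-2}\,
 \E\big[\tilde f_k(x,y_0)\otimes\tilde f_k(x,y_t)\big]\dd t .
\]
In \cite{LPSY} the last term of \eqref{e:z} appears as the integral of a Gaussian field along
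$\bar x$. Given $B$, both expressions are centred Gaussian processes with independent increments
and covariance $\int a(\bar x_t)\dd t$, so the law of $(B,z)$ is the same.

The proof in \cite{LPSY} uses tightness, the method of moments and the continuous mapping theorem,
and it gives no rate. Our aim is to find the exact rate. For $p\in[1,\infty)$ and
$\alpha\in[0,\frac12)$ let
\[
 \dqu_{p,\alpha}(\eps)=\inf\big(\E\|\hat z^\eps-\hat z\|_\alpha^p\big)^{1/p}.
\]
The infimum is over all triples $(\hat B,\hat z^\eps,\hat z)$ such that $(\hat B,\hat z^\eps)$ has
the law of $(B,z^\eps)$ and $(\hat B,\hat z)$ has the law of $(B,z)$. The norm is the
$\alpha$-H\"older norm, which for $\alpha=0$ is equivalent to the supremum norm. This
\emph{quenched} distance is the $L^p$ norm of the Wasserstein distance between the conditional
laws of $z^\eps$ and $z$ given $B$. It dominates the \emph{annealed} distance
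$\dan_{p,\alpha}(\eps)$, the ordinary Wasserstein distance between the laws of $z^\eps$ and $z$.
Both distances increase with $p$ and with $\alpha$.

Our standing hypotheses are stated in Section~\ref{s:ass}. They are weaker than those of
\cite{LPSY}. We call the system \emph{elliptic} if
\[
 a(x)\ge c(1+|x|)^{-r}\,\mathrm{Id}\qquad\text{for some }c>0,\ r\ge0\text{ and all }x\in\R^d .
\]

\begin{theorem}\label{t:upper}
Suppose that Assumptions~\ref{a:mix} and~\ref{a:reg} hold. Let $H\in(\frac12,1)$,
$p\in[1,\infty)$, $\alpha\in[0,\frac12)$ and $\delta>0$. There is a constant $C$ such that the
following bounds hold for all $\eps\in(0,1]$.
\begin{enumerate}
\item In general,
$\dqu_{p,\alpha}(\eps)\le C\big(\eps^{H-\frac12}+\eps^{1-H}+\eps^{\frac12-\alpha-\delta}\big)$.
\item If the system is elliptic,
$\dqu_{p,\alpha}(\eps)\le C\big(\eps^{H-\frac12}+\eps^{2-2H}+\eps^{\frac12-\alpha-\delta}\big)$.
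\end{enumerate}
\end{theorem}

None of the resulting exponents can be improved. To state this, put
\begin{align*}
 b(x)&=C_H\sum_{k=1}^m\int_0^\infty t^{2H-2}\,
       \E\big[D\tilde f_k(x,y_t)\tilde f_k(x,y_0)\big]\dd t,\\
 c_k(x)&=2\int_0^\infty\E\big\langle\tilde f_k(x,y_0),\tilde f_k(x,y_t)\big\rangle\dd t\ge0,
       \qquad 0\le k\le m .
\end{align*}

\begin{theorem}\label{t:lower}
Under Assumptions~\ref{a:mix} and~\ref{a:reg}, each of the following holds for some $c>0$ and all
sufficiently small $\eps$.
\begin{enumerate}
\item If $b(x_0)\ne0$, then $\dan_{1,0}(\eps)\ge c\,\eps^{H-\frac12}$.
\item Let the system be elliptic and $H>\frac56$. If $c_0(x_0)>0$, then
$\dan_{1,0}(\eps)\ge c\,\eps^{2-2H}$. If $c_k(x_0)>0$ for some $k\ge1$, then
$\dqu_{1,0}(\eps)\ge c\,\eps^{2-2H}$.
\item If $f=\bar f$, $H>\frac34$ and $c_0(x_0)>0$, then $\dan_{1,0}(\eps)\ge c\,\eps^{1-H}$.
\item If $a(x_0)\ne0$ and $\alpha\in[0,\frac12)$, then
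$\dan_{1,\alpha}(\eps)\ge c\,\eps^{\frac12-\alpha}$.
\end{enumerate}
\end{theorem}

Thus every elliptic system with $b(x_0)\ne0$ and $c_0(x_0)\ne0$ satisfies
\begin{equation}\label{e:exact}
 \dan_{p,\alpha}(\eps)\asymp\dqu_{p,\alpha}(\eps)\asymp\eps^{\theta},
 \qquad\theta=\min\big(H-\tfrac12,\;2-2H\big),
\end{equation}
for all $H\in(\frac12,1)$, all finite $p$ and all $\alpha<\frac12-\theta$. Since
$\theta\le\frac13$, this always includes the supremum norm. For larger $\alpha$ both distances are
$\eps^{1/2-\alpha+o(1)}$, and Remark~\ref{r:log} shows that $\delta$ cannot be taken to be zero in
Theorem~\ref{t:upper}.

\begin{remark}
The conditions for \eqref{e:exact} are met within the class considered in \cite{LPSY}. Take
$d=m=1$, an Ornstein--Uhlenbeck process $y$, the coefficients
$f=g=(1+\sin y)/(1+x^2)$, and $x_0=1$. All three conditions follow from
$\E[\sin y_0\sin y_t]>0$.
\end{remark}

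The two exponents in \eqref{e:exact} have different origins. The term $\eps^{H-1/2}$ comes from
the nonlinearity of the equation. The term $\eps^{2-2H}$ is an error in the conditional covariance
of the noise. It contains the variance of the drift fluctuation. It also contains a quadratic
functional of $B$, which for $H>\frac34$ lives on the scale of the non-central limit theorem
\cite{Taqqu}. If $a$ is invertible, an error in the covariance causes an error of the same size
in the coupling. If $a$ degenerates, the error can be as large as the square root.

We are not aware of an earlier rate for the convergence of $z^\eps$. Qualitative fluctuation
theorems with small fractional noise, or with $f$ independent of the fast variable, are proved in
\cite{BGS,YX}. For $f$ independent of the fast variable, the strong averaging error is estimated
in \cite{Long}. In the absence of fractional noise, rates in the fluctuation theorem were obtained
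by Kouritzin and Heunis \cite{KH} for random ordinary differential equations, and by Bourguin and
Spiliopoulos \cite{BS} for the marginals of multiscale diffusions. As in \cite{LPSY}, the fast
process here does not depend on the slow one. That paper also proves convergence of the whole
driving field, which we neither use nor quantify.

\subsection{Proof strategy}

The cumulant computations of \cite{HL22,LPSY} integrate out $B$ first. We condition on $B$
instead. Then $\bar x$ is deterministic and $z$ is Gaussian.

\textbf{A.} Given $B$, the field that drives the fluctuation is rapidly mixing but not stationary.
In Section~\ref{s:field} we estimate its conditional covariance on every scale between $\eps$
and $1$.

\textbf{B.} In Section~\ref{s:coupling} we couple a weakly dependent sequence with a Gaussian one.
For $n$ summands of unit size, the exponent $\frac13$ at $H=\frac56$ requires an error of at most
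$n^{1/6}$. This is beyond the accuracy $n^{1/4}$ of the Skorokhod embedding, so an estimate of
Koml\'os--Major--Tusn\'ady type \cite{KMT} is needed. The versions for dependent variables in
\cite{BLW,KW} concern functions of independent innovations, and we prove one suited to our
hypotheses. The proof combines several known devices: Heinrich's factorisation of characteristic
functions \cite{Heinrich}, cumulant expansions as in Barbour \cite{Barbour}, transport along a
Gaussian interpolation as in Bonis \cite{Bonis}, and Kuwada's duality argument \cite{Kuwada}. A
dyadic scheme was combined with polynomial perturbations of Gaussian laws by Davie \cite{Davie}.
Our smoothing noise is modelled on the binary tree mechanism of \cite{CSS}.

\textbf{C.} In Section~\ref{s:proof} we expand $z^\eps$ to second order in $\eps^{H-1/2}$. We use
the nonlinear Young formulation of \cite{LPSY} and, as in \cite{HL22}, the iterated integral of
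the field. The first term of the expansion is linear in the field, and Steps A and B apply to it.
The lower bounds come from the same expansion at small times.

\subsection{Notations}
\begin{itemize}
\item $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$. We write $\E_B$ and $\Cov_B$ for the
expectation and the covariance given $B$.
\item $\xi=\cO(\rho)$ means that $\|\xi\|_p\le C_p\rho$ for \emph{every} finite $p$. The constants
do not depend on $\eps$, nor on the times, intervals, points and observables involved.
\item $\mathsf C\ge1$ denotes a random variable with $\mathsf C=\cO(1)$. It may change from line
to line.
\item For a path $x$ and $I=[s,t]$ we put $x_I=x_{s,t}=x_t-x_s$ and
$\|x\|_\alpha=|x_0|+\sup_{s<t}|x_{s,t}|/|t-s|^\alpha$.
\item $\eta=\eps^{H-1/2}$ and $\gamma=\frac12+\frac1{10}(H-\frac12)$.
\item $B^0_t=t$, $\mathbf B=(B^0,B)$ and $F=(f_0,\dots,f_m)$. Thus
$\dd\bar x=\bar F(\bar x)\dd\mathbf B$.
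\end{itemize}
We often use that the maximum of $k$ variables which are uniformly $\cO(\rho)$ is
$\cO(k^\kappa\rho)$ for every $\kappa>0$.

\subsection{Preliminaries on nonlinear Young integration}

Let $\Xi$ be a two-parameter function with values in a Banach space, and suppose that
$\delta\Xi_{s,r,t}=\Xi_{s,t}-\Xi_{s,r}-\Xi_{r,t}$ has norm at most $\rho|t-s|^{1+c}$ with $c>0$.
The sewing lemma \cite[Lemma 4.2]{FH} says that the Riemann sums of $\Xi$ over $[s,t]$ converge,
and that the limit is within $C\rho|t-s|^{1+c}$ of $\Xi_{s,t}$. We use it both pathwise and in
$L^p(\mathbb P)$. For $\Xi_{s,t}=A_{s,t}(x_s)$ it gives the nonlinear Young integral, with
\begin{equation}\label{e:young}
 \Big|\int_s^tA(\mathrm dr,x_r)-A_{s,t}(x_s)\Big|
 \lesssim\|A\|_{C^\gamma(C^1_b)}\,[x]_{\gamma;[s,t]}\,|t-s|^{2\gamma},
\end{equation}
where $[x]_{\gamma;[s,t]}$ is the H\"older seminorm on $[s,t]$. If
$A\in C^\gamma([0,1];C^2_{\rm loc})$, the equation $\dd x=A(\mathrm dt,x)$ has a unique solution up
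to its explosion time \cite{Galeati}.

Let $J$ solve $\dd J=D\bar F(\bar x)J\dd\mathbf B$, $J_0=\mathrm{Id}$. The $\gamma$-H\"older norms
of $\bar x$, $J$ and $J^{-1}$ are at most $C\exp(C\|B\|_\gamma^{1/\gamma})$, see \cite{HN}. As
$1/\gamma<2$, Fernique's theorem shows that they are $\cO(1)$. For $h_0=0$, the solution of
$v=h+\int D\bar F(\bar x)v\dd\mathbf B$ is
\[
 (\mathcal Sh)_t=J_t\int_0^tJ_s^{-1}\dd h_s .
\]
By Young's inequality, $\mathcal S$ has norm at most $\mathsf C$ on $C^\beta([0,t])$ for each
$\beta\in(1-\gamma,\gamma]$, uniformly in $t\le1$.

The next lemma lets us evaluate random fields at points that depend on $B$.

\begin{lemma}\label{l:eval}
Let $(\xi(x))_{x\in\R^k}$ be a random field with values in a separable Banach space, and let
$r\in(0,1]$. Suppose that $\xi(x)=\cO(\rho)$ and $\xi(x)-\xi(x')=\cO(\rho|x-x'|/r)$. Then $\xi$ has
a continuous version and, for every $\kappa>0$,
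\[
 \sup_x(1+|x|)^{-\kappa}|\xi(x)|=\cO(\rho r^{-\kappa}).
\]
In particular $\xi(\chi)=\cO(\rho r^{-\kappa})$ for every random point $\chi=\cO(1)$.
\end{lemma}
\begin{proof}
By Kolmogorov's criterion and scaling, the supremum of $|\xi|$ over a cube of side $r$ is
$\cO(\rho)$. Sum the weighted $p$-th powers over a tiling by such cubes, with $p\kappa>k$.
\end{proof}

\subsection{Ergodic and regularity conditions}\label{s:ass}

Let $E$ be a Banach space of functions which contains the constants and is continuously embedded
in $L^p(\mu)$ for every finite $p$.

\begin{assumption}\label{a:mix}
The process $y$ is stationary and progressively measurable for a filtration $(\mathcal F_t)$ that
is independent of $B$. For all $k,N\ge1$ there is $C_{k,N}$ such that
\begin{equation}\label{e:mix}
 \Big\|\E\Big[\prod_{i=1}^k\phi_i(y_{t_i})\,\Big|\,\mathcal F_s\Big]
 -\E\prod_{i=1}^k\phi_i(y_{t_i})\Big\|_1\le C_{k,N}(1+\ell)^{-N}\prod_{i=1}^k\|\phi_i\|_E
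\end{equation}
whenever $\phi_i\in E$, $s,\ell\ge0$ and $t_1,\dots,t_k\ge s+\ell$.
\end{assumption}

By interpolation, \eqref{e:mix} then holds in every $L^p$ with $p<\infty$.

\begin{assumption}\label{a:reg}
The entries of $x\mapsto F(x,\cdot)$ belong to $C^4_b(\R^d;E)$.
\end{assumption}

\begin{example}
In \cite{LPSY}, $y$ is a continuous Markov process with semigroup $P_t$. There are Banach spaces
$E_0\subset E_1\subset\dots\subset L^2(\mu)$ such that multiplication $E_0\times E_k\to E_{k+1}$ is
continuous and $P_t$ has a spectral gap on $E_k$ for $k\ge1$. For $t_1\le\dots\le t_k$, the
conditional expectation in \eqref{e:mix} equals $P_{t_1-s}\psi(y_s)$, where
$\psi=\phi_1P_{t_2-t_1}(\phi_2\cdots)$ satisfies $\|\psi\|_{E_k}\lesssim\prod\|\phi_i\|_{E_0}$.
So Assumption~\ref{a:mix} holds with $E=E_0$. Assumption~\ref{a:reg} is the regularity condition
of \cite{LPSY} without the decay.

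Assumption~\ref{a:mix} also holds, with $E=L^\infty(\mu)$, for every stationary right-continuous
process whose strong mixing coefficients decay faster than any power.
\end{example}

Under these assumptions $a$ is nonnegative definite (Section~\ref{s:cov}) and belongs to $C^2_b$.
Hence $a^{1/2}$ is Lipschitz \cite[Theorem 5.2.3]{SV}. Define the fluctuation field by the
conditional Wiener integral
\[
 U_t(x)=\eps^{\frac12-H}\int_0^t\tilde F(x,y_{s/\eps})\dd\mathbf B_s .
\]
We read \eqref{e:x} as the nonlinear Young equation
\begin{equation}\label{e:NY}
 \dd x^\eps_t=\bar F(x^\eps_t)\dd\mathbf B_t+\eta\,U(\mathrm dt,x^\eps_t).
\end{equation}
Global existence is checked in the proof of Proposition~\ref{p:expand}. The solution considered in
\cite{HL20,LPSY} satisfies \eqref{e:NY}, see \cite[Section 3.1]{LPSY}.

\section{Conditional estimates for the fluctuation field}\label{s:field}

In this section $\phi=(\phi_0,\dots,\phi_m)$ and $\psi$ are centred elements of $E^{m+1}$, whose
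norm we denote by $\|\cdot\|$. Put
\[
 Z_I(\phi)=\eps^{\frac12-H}\sum_{k=0}^m\int_I\phi_k(y_{r/\eps})\dd B^k_r,
 \qquad \mathcal G_t=\sigma(B)\vee\mathcal F_{t/\eps}.
\]
The components of $U(x)$ and of its derivatives in $x$ are of this form. We say that $\phi$ is
\emph{of drift type} if $\phi_1=\dots=\phi_m=0$.

\subsection{Mixing and moments}

\begin{lemma}\label{l:mix}
Let $I_1,\dots,I_k\subset\R_+$ be intervals of length at most $1$. Put
\[
 P=\prod_{i=1}^kZ_{I_i}(\phi^i),\qquad \rho=\prod_{i=1}^k\eps^{\frac12-H}|I_i|^H\|\phi^i\|.
\]
Then $P=\cO(\rho)$, and $\E_BP=0$ if $k=1$. If all the intervals lie in $[s+\eps\ell,\infty)$,
then for every $N$
\[
 \E[P\,|\,\mathcal G_s]-\E_BP=\cO\big(\rho(1+\ell)^{-N}\big).
\]
If $\phi^i$ is of drift type, $|I_i|^H$ may be replaced by $|I_i|$.
\end{lemma}
\begin{proof}
Replace $\mathrm dB^j_r$ by $\dot B^j_r\dd r$, where $\dot B^j_r=(B^j_{r+\varrho}-B^j_r)/\varrho$.
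The resulting integrals converge in every $L^p$ as $\varrho\to0$, so it suffices to prove bounds
that are uniform in $\varrho$. The identity $\E_BZ_I=0$ is now clear. Each of the other two
quantities is $\eps^{k(1/2-H)}$ times a finite sum of integrals
\[
 \int_{I_1\times\dots\times I_k}h(r)\,\dot B^{j_1}_{r_1}\cdots\dot B^{j_k}_{r_k}\dd r,
\]
with $h$ independent of $B$. Since $H>\frac12$, the covariances of the $\dot B^j_r$ are
nonnegative. By Wick's formula, so are all their joint moments. For even $p$, the $p$-th moment of
the integral is therefore at most
\[
 \sup_r\|h(r)\|_p^p\;\E\prod_i\Big(\int_{I_i}\dot B^{j_i}_r\dd r\Big)^p
 \lesssim\sup_r\|h(r)\|_p^p\prod_i|I_i|^{Hp},
\]
with $|I_i|^p$ in place of $|I_i|^{Hp}$ when $j_i=0$. Finally, bound $\|h(r)\|_p$ by H\"older's
inequality in the first case and by \eqref{e:mix} in the second.
\end{proof}

In particular, for fixed $\eps$ the path $Z(\phi)$ is H\"older continuous of every order less than
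$H$. So $\mathbb Z_{s,t}(\phi,\psi)=\int_s^tZ_{s,r}(\phi)\dd Z_r(\psi)$ exists as a Young integral.

\begin{lemma}\label{l:mom}
For $\|\phi\|,\|\psi\|\le1$ and $I\subset[0,1]$,
\[
 Z_I(\phi)=\cO\big(\min(|I|^{\frac12},\eps^{\frac12-H}|I|^H)\big),\qquad
 \mathbb Z_I(\phi,\psi)=\cO(|I|).
\]
If $\phi$ is of drift type, then $Z_I(\phi)=\cO(\eps^{1-H}|I|^{1/2})$.
\end{lemma}
\begin{proof}
For $|I|\le\eps$, Lemma~\ref{l:mix} gives the bounds on $Z$. Sewing in $L^p$ then gives
$\mathbb Z_I=\cO(\eps^{1-2H}|I|^{2H})=\cO(|I|)$.

For $|I|>\eps$, cut $I$ into $n$ equal cells with length in $[\eps/2,\eps]$. Let $\xi_i$ denote the
increment of $Z(\phi)$ or of $Z(\psi)$ over the $i$-th cell. If $\{i_1,\dots,i_k\}$ has diameter
$r$, it has a gap of length at least $r/k$. By Lemma~\ref{l:mix}, the conditional moments of the
variables $\eps^{-1/2}\xi_{i_l}$ given $B$ factorise across this gap up to $\cO((1+r)^{-N})$. A
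joint cumulant is a polynomial in the moments that vanishes under exact factorisation. Hence the
conditional cumulant of $\xi_{i_1},\dots,\xi_{i_k}$ is $\cO(\eps^{k/2}(1+r)^{-N})$.

The sum of these bounds over all indices is $O(\eps^{k/2}n)$. The first cumulants vanish, so only
partitions with at most $k/2$ parts contribute to the moment-cumulant formula. Thus
\[
 \sum_{i_1,\dots,i_k\le n}|\E\,\xi_{i_1}\cdots\xi_{i_k}|\lesssim(\eps n)^{k/2}\lesssim|I|^{k/2}.
\]
With $k=p$ even, this bounds the $p$-th moment of $Z_I$. With $k=2p$, it bounds that of
$\sum_{i<j}\xi_i(\phi)\xi_j(\psi)$. The latter sum differs from $\mathbb Z_I$ by the iterated
integrals over the $n$ cells, each of which is $\cO(\eps)$. For $\phi$ of drift type, every
$\xi_i$ gains a factor $\eps^{1-H}$.
\end{proof}

\subsection{The conditional covariance}\label{s:cov}

Let $R(t-s)=\sum_{k\ge1}\E[\phi_k(y_s)\psi_k(y_t)]$. This function decays faster than any power.
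It is continuous, because a measurable stationary process in $L^2$ is continuous in $L^2$. Put
\[
 \langle\phi,\psi\rangle_*=C_H\int_\R|t|^{2H-2}R(t)\dd t,\qquad
 Q_I(\phi,\psi)=\E_B[Z_I(\phi)Z_I(\psi)]-|I|\langle\phi,\psi\rangle_* .
\]
For $\phi=\psi$, Bochner's theorem gives $R(t)=\int\cos(\lambda t)\,\nu(\mathrm d\lambda)$ with
$\nu\ge0$. Hence
\[
 |\phi|_*^2:=\langle\phi,\phi\rangle_*=c\int|\lambda|^{1-2H}\nu(\mathrm d\lambda)
\]
with $c=c(H)>0$. So $|\cdot|_*$ is a seminorm, and $|\phi|_*\lesssim\|\phi\|$. The matrix $a(x)$ is
the Gram matrix of the rows of $\tilde F(x,\cdot)$ for this form.

\begin{lemma}\label{l:cov}
Let $0<\vartheta<\frac12$ and $\vartheta\le2-2H$. Let $I,I'\subset[0,1]$ have length at least
$\eps$.
\begin{enumerate}
\item $Q_I(\phi,\psi)=\cO(\eps^\vartheta|I|^{1-\vartheta}\|\phi\|\|\psi\|)$.
\item If $\phi_0=\psi_0=0$, the factor $\|\phi\|\|\psi\|$ may be replaced by
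$(\|\phi\|\|\psi\|)^\kappa(|\phi|_*|\psi|_*)^{1-\kappa}$, for any $\kappa\in(0,1)$.
\item If $I$ and $I'$ do not overlap, then
$\E_B[Z_I(\phi)Z_{I'}(\psi)]
=\cO\big(\eps(1+\operatorname{dist}(I,I')/\eps)^{-2}\|\phi\|\|\psi\|\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the third statement, cut both intervals into cells of length comparable to $\eps$ and sum the
bounds of Lemma~\ref{l:mix}.

We turn to the second statement. Recall that on a fixed finite sum of Wiener chaoses all $L^p$
norms, $1\le p<\infty$, are equivalent \cite{Janson}. For any interval $A$,
\[
 \E Z_A(\phi)^2=2C_H|A|\int\!\!\int_0^\infty\Big(1-\frac{\eps t}{|A|}\Big)_+t^{2H-2}
 \cos(\lambda t)\dd t\;\nu(\mathrm d\lambda).
\]
The inner integral is $O(|\lambda|^{1-2H})$: split it at $t=1/|\lambda|$ and apply the second mean
value theorem to the tail. Therefore
\begin{equation}\label{e:dom}
 \E Z_A(\phi)^2\lesssim|A|\,|\phi|_*^2 .
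\end{equation}

Cut $I$ into $n$ equal cells $A_1,\dots,A_n$ with length in $[\eps/2,\eps]$, and continue this grid
to the right. Put $\pi_{i,k}=\E_B[Z_{A_i}(\phi)Z_{A_{i+k}}(\psi)]$. Its law does not depend on $i$.
It is a constant plus an element of the second chaos generated by the increments of $B$ on an
interval of $|k|+2$ cells containing $A_i$. Write $m_k$ for its mean and $s_k$ for its $L^2$ norm.
Lemma~\ref{l:mix} gives $s_k\lesssim\eps(1+|k|)^{-N}\|\phi\|\|\psi\|$. By \eqref{e:dom} we also
have $s_k\lesssim\|\pi_{i,k}\|_1\lesssim\eps|\phi|_*|\psi|_*$. Hence
\begin{equation}\label{e:sk}
 \sum_{k\in\mathbb Z}(1+|k|)s_k
 \lesssim\eps\,(\|\phi\|\|\psi\|)^\kappa(|\phi|_*|\psi|_*)^{1-\kappa}.
\end{equation}
Since $\sum_km_k=|A_1|\langle\phi,\psi\rangle_*$, we get
\begin{equation}\label{e:meanQ}
 |\E Q_I(\phi,\psi)|\le\sum_k|k|s_k .
\end{equation}

To bound the variance we use the local independence of fractional Brownian motion, cf.\
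\cite{NS}. Let $u$ and $v$ be supported in two intervals of length $l$ at distance $\ell l$, where
$\ell\ge1$. We claim that the correlation of $\int u\dd B$ and $\int v\dd B$ is $O(\ell^{2H-2})$.
By scaling, take $l=1$. On the product of the two intervals, the kernel $|s-t|^{2H-2}$ agrees with
a function supported in a square of side $2$ whose $C^2$ norm is $O(\ell^{2H-2})$. So the
covariance is at most $C\ell^{2H-2}$ times the product of the Sobolev norms of order $-1$ of $u$
and $v$. On the other hand,
\[
 \E\Big|\int u\dd B\Big|^2=c\int|\hat u(\lambda)|^2|\lambda|^{1-2H}\dd\lambda
 \ge c\int\frac{|\hat u(\lambda)|^2}{1+\lambda^2}\dd\lambda .
\]
This proves the claim.

The second chaos is the symmetric tensor square of the first. The correlation between elements of
the two corresponding second chaoses is therefore $O(\ell^{4H-4})$. Using $2\vartheta\le4-4H$ and
$2\vartheta<1$, we find
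\[
 \operatorname{Var}\Big(\sum_{i:\,1\le i,\,i+k\le n}\pi_{i,k}\Big)
 \lesssim s_k^2\sum_{i,i'\le n}\Big(\frac{2+|k|}{1+|i-i'|}\Big)^{2\vartheta}
 \lesssim(1+|k|)\,s_k^2\,n^{2-2\vartheta}.
\]
With \eqref{e:meanQ}, this gives $\|Q_I\|_2\lesssim n^{1-\vartheta}\sum_k(1+|k|)s_k$. The second
statement follows from \eqref{e:sk}.

For the first statement it remains to bound the terms involving $\phi_0$ or $\psi_0$. They have the
form $\eps^{1-2H}\int_Ir(t)\dd B^k_t$, $0\le k\le m$, where $r$ is deterministic and
$|r|\lesssim\eps\|\phi\|\|\psi\|$. So they are $\cO(\eps^{2-2H}|I|^H\|\phi\|\|\psi\|)$. Finally,
$\eps^{2-2H}|I|^H\le|I|(\eps/|I|)^{2-2H}\le\eps^\vartheta|I|^{1-\vartheta}$.
\end{proof}

\section{Gaussian coupling in H\"older norms}\label{s:coupling}

This section does not involve $B$. Let $n$ be a power of two and $I_j=[\frac{j-1}n,\frac jn]$. We
identify $x\in(\R^d)^n$ with the piecewise linear path that starts at $0$ and has increment $x_j$
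on $I_j$. All intervals in this section are dyadic, with length at least $1/n$. We write
$\mathsf W_{p,\alpha}$ for the $p$-Wasserstein distance associated with $\|\cdot\|_\alpha$.

Fix a dyadic length $h_*\in[1/n,1]$, and call the intervals of that length \emph{blocks}. Let
$\sigma_1,\dots,\sigma_n$ be invertible $d\times d$ matrices that are constant on each block. For
$|I|\le h_*$, let $\sigma_I$ be their common value on $I$. Let $X_1,\dots,X_n$ be centred and
adapted to a filtration $(\cH_j)$. Let $G_1,\dots,G_n$ be independent centred Gaussian vectors. For
dyadic $h\in[1/n,h_*]$ put
\[
 \omega(h)=h^{-1}\max_{|I|=h}\big|\sigma_I^{-1}(\Cov X_I-\Cov G_I)\big| .
\]

\begin{proposition}\label{p:coupling}
Let $p\ge2$, $\alpha\in[0,\frac12)$ and $\kappa\in(0,\frac14)$. There are $K$, $q$ and $C$,
depending only on $p,\alpha,\kappa,d$, with the following property. Suppose that, for some $L\ge1$
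and all $j$,
\begin{equation}\label{e:ha}
 \|X_j\|_q+\|G_j\|_2+\|\sigma_j^{-1}X_j\|_2\le Ln^{-1/2},\quad
 |\sigma_j^{-1}|\le Ln,\quad \Cov G_j\ge\sigma_j\sigma_j^\top/n .
\end{equation}
Suppose also that, whenever $k\le K$ and $j_1,\dots,j_k\ge i+2$,
\begin{equation}\label{e:hb}
 \big\|\E[X_{j_1}\otimes\dots\otimes X_{j_k}\,|\,\cH_i]
 -\E[X_{j_1}\otimes\dots\otimes X_{j_k}]\big\|_2\le Ln^{-2K}.
\end{equation}
Then
\begin{equation}\label{e:coupling}
 \mathsf W_{p,\alpha}(X,G)\le CL^Cn^{2\kappa}\big(n^{\alpha-\frac12}+(nh_*)^{-\frac12}\big)
 +C\omega(h_*)+C\sum_{1/n\le h\le h_*}h^{\frac12-\alpha-\kappa}\omega(h).
\end{equation}
\end{proposition}

We choose integers $K\ge(8p+4)/\kappa$ and $q\ge2+2K/\kappa$, and put
\[
 \tau=n^{-\kappa},\qquad\Omega=n^{\frac12-\kappa}/L .
\]
For bounded $n$ the proposition follows from \eqref{e:ha}, so we assume that $n$ is large.

Call a tuple $\mathbf j=(j_1,\dots,j_k)$ \emph{connected} if its set of values is an interval of
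integers. Let $\mathsf c_{\mathbf j}\in(\R^d)^{\otimes k}$ be the joint cumulant of
$X_{j_1},\dots,X_{j_k}$. Let $\nabla_j$ be the gradient in $x_j$, and let square brackets denote
contraction. Finally, let $\mathcal B$ be the Banach space of bounded continuous functions on
$\R^{nd}$ whose Fourier transform is supported in $[-\Omega,\Omega]^{nd}$, with the supremum norm.
The following lemma is proved in Appendix~\ref{s:app}.

\begin{lemma}\label{l:fact}
For $\Psi\in\mathcal B$ and $s\in[0,1]$,
\[
 \frac{\mathrm d}{\mathrm ds}\E\Psi(sX)
 =\sum_{k=2}^{K-1}\frac{s^{k-1}}{(k-1)!}\sum_{\mathbf j\text{ connected}}
 \E\big(\mathsf c_{\mathbf j}[\nabla_{j_1},\dots,\nabla_{j_k}]\Psi\big)(sX)
 +O\big(n^2\tau^{K/2}\|\Psi\|_\infty\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:coupling}]
\emph{Step 1: smoothing.} Let $e_I\in\R^n$ have entries $1/(n|I|)$ on $I$ and $0$ elsewhere. If $I$
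has halves $I_-$ and $I_+$, put $\mathsf t_I=e_{I_-}-e_I=-(e_{I_+}-e_I)$. As a path, $\mathsf t_I$
is a tent of height $\frac12$ supported on $I$. Hence, for random vectors $v_I$ and
$r=\max(2p,2/\kappa)$,
\begin{equation}\label{e:tent}
 \Big\|\,\Big\|\sum_{|I|=h}v_I\mathsf t_I\Big\|_\alpha\Big\|_{2p}
 \lesssim h^{-\alpha}\big\|\max_I|v_I|\big\|_r
 \le h^{-\alpha-\kappa/2}\max_I\|v_I\|_r .
\end{equation}
The tents and $e_{[0,1]}$ form a basis of $\R^n$. Each $e_I$ is a signed sum of at most
$1+\log_2n$ basis vectors. Put $\lambda=(1+\log_2n)/\Omega$ and
\[
 \zeta=\lambda\sum_{\mathsf b}\zeta_{\mathsf b}\,\mathsf b,\qquad
 \zeta'=\lambda\sum_{\mathsf b}\zeta'_{\mathsf b}\,\mathsf b,
\]
where the sums run over the basis. The $\zeta'_{\mathsf b}$ are standard Gaussian vectors in
$\R^d$. The coordinates of the $\zeta_{\mathsf b}$ have a fixed Schwartz density whose Fourier
transform is supported in $[-1,1]$. All these variables, $X$ and $G$ are independent.

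The characteristic function of $\zeta$ is supported in $[-\Omega,\Omega]^{nd}$, because the
$e_{I_j}$ are the coordinate vectors. By \eqref{e:tent}, the H\"older norms of $\zeta$ and $\zeta'$
are $O(Ln^{\alpha-1/2+2\kappa})$ in $L^{2p}$. Set
\[
 S_s=sX+\sqrt{1-s^2}\,G+\zeta+\zeta',\qquad 0\le s\le s_*:=\sqrt{1-n^{-4}} .
\]
The H\"older norms of $X$ and $G$ are $O(Ln)$ in $L^{2p}$. Thus $\mathsf W_{p,\alpha}(G,S_0)$ and
$\mathsf W_{p,\alpha}(X,S_{s_*})$ are bounded by the first term of \eqref{e:coupling}. It remains
to compare $S_0$ with $S_{s_*}$.

Let $\psi$ be bounded and Lipschitz, and put
$\Psi_s(x)=\E\psi(x+\sqrt{1-s^2}\,G+\zeta+\zeta')$. Then $\Psi_s\in\mathcal B$ and
$\partial_s\Psi_s=-s\sum_j(\Cov G_j)[\nabla_j,\nabla_j]\Psi_s$. From now on in this proof, let
$\mathsf c_{(j,j)}$ stand for $\Cov X_j-\Cov G_j$. Let $\nabla_I=\sum_j(e_I)_j\nabla_j$. Write
$\nabla^h_j=\nabla_I$ for the interval $I\supset I_j$ of length $h$, and put
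\[
 T^h_k=\sum_{\mathbf j\text{ connected}}
 \mathsf c_{\mathbf j}[\nabla^h_{j_1},\dots,\nabla^h_{j_k}].
\]
Lemma~\ref{l:fact} and the choice of $K$ give
\begin{equation}\label{e:deriv}
 \frac{\mathrm d}{\mathrm ds}\E\psi(S_s)
 =\sum_{k=2}^{K-1}\frac{s^{k-1}}{(k-1)!}\,\E\,(T^{1/n}_k\Psi_s)(sX)+O(n^{-4p}\|\psi\|_\infty).
\end{equation}

\emph{Step 2: a velocity field.} We write the sum in \eqref{e:deriv} as
$\E[v(s)\cdot\nabla\psi(S_s)]$, with a random vector $v(s)$ that does not depend on $\psi$. Start
from
\[
 T^{1/n}_k=T^{h_*}_k+\sum_{1/n\le h<h_*}(T^h_k-T^{2h}_k).
\]
Expand each difference by changing one argument at a time. Every resulting term has one argument
$\nabla^h_j-\nabla^{2h}_j$. This is the gradient along $\pm\mathsf t_I$, where $I\supset I_j$ and
$|I|=2h$. We call it the \emph{outer} argument. In $T_k^{h_*}$ we take the first argument to be the
outer one.

We keep the outer derivative on $\psi$ and remove the others by Gaussian integration by parts.
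Recall the formula. Let $\xi,N_1,\dots,N_r$ be centred and jointly Gaussian with
$\E[N_i\xi]=w_i$, and let $\chi$ be bounded. Then, in terms of the Wick product,
\[
 \partial_{w_1}\cdots\partial_{w_r}\E\chi(x+\xi)=\E\big[\chi(x+\xi):\!N_1\cdots N_r\!:\big].
\]
We take $\xi=\sqrt{1-s^2}\,G+\zeta'$. A gradient $\nabla_I$ can then be replaced by either of two
Gaussian vectors. The first is
\[
 N_I=\frac1{\sqrt{1-s^2}\;n|I|}\sum_{I_j\subset I}(\Cov G_j)^{-1}G_j,
 \qquad\text{with}\quad\Cov(\sigma_I^\top N_I)\le\frac{\mathrm{Id}}{(1-s^2)|I|}.
\]
The second is $N'_I=\lambda^{-1}\sum\pm\zeta'_{\mathsf b}$, where $e_I=\sum\pm\mathsf b$. It
satisfies $\|N_I'\|_2\lesssim\Omega\le n^{1/2}$. For $k=2$ we use $N_I$. For $k\ge3$ we use $N_I$
for two arguments and $N'_I$ for the remaining $k-3$. This gives
\begin{equation}\label{e:v}
 v(s)=\sum_{1/n\le h<h_*}\ \sum_{|I|=2h}v_I\mathsf t_I+\sum_{|I|=h_*}v'_Ie_I ,
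\end{equation}
where $v_I$ and $v_I'$ are polynomials of degree less than $K$ in $(G,\zeta')$. We claim that
\begin{equation}\label{e:vI}
 \|v_I\|_2\lesssim m_s(h):=\frac{h^{1/2}\omega(h)}{\sqrt{1-s^2}}+\frac{L^Cn^{\kappa-1/2}}{1-s^2}
 \quad(|I|=2h),\qquad\|v'_I\|_2\lesssim m_s(h_*).
\end{equation}

Consider first $k\ge3$. Define $r$ by $1/r=1/2-K/(2q)$. Interpolating between $L^2$ and $L^q$ in
\eqref{e:ha}, we get $\|\sigma_j^{-1}X_j\|_r\le Ln^{-1/2}(Ln)^{\kappa/2}$. Apply the corresponding
matrices $\sigma_j^{-1}$ to any two factors of the tensor $\mathsf c_{\mathbf j}$. By H\"older's
inequality the result has norm $O(L^Cn^{\kappa-k/2})$. The Gaussian vectors $\sigma^\top N$ and
$N'$ contribute $O((1-s^2)^{-1}h^{-1}n^{(k-3)/2})$. There are $O(nh)$ connected tuples whose outer
index lies in $I$. The product of these three bounds is the second term of $m_s(h)$.

For $k=2$ we sum before estimating. For intervals $A,A'$ of length $h$, let $\Delta_{A,A'}$ be the
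sum of $\mathsf c_{(i,j)}$ over the connected pairs with $I_i\subset A$ and $I_j\subset A'$. All
these pairs carry the same gradients. The sum vanishes unless $A$ and $A'$ are equal or adjacent.
If they are adjacent, it has a single term. If they are equal, \eqref{e:hb} shows that it is
$\Cov X_A-\Cov G_A+O(L^2n^{2-2K})$. In all cases
\[
 |\sigma_A^{-1}\Delta_{A,A'}|+|\Delta_{A,A'}\sigma_{A'}^{-\top}|\lesssim h\omega(h)+L^3/n .
\]
The Gaussian vector contributes $O((1-s^2)^{-1/2}h^{-1/2})$. As $h\ge1/n$, this proves
\eqref{e:vI}. By equivalence of moments, \eqref{e:vI} holds in every $L^r$.

The first sum in \eqref{e:v} is estimated by \eqref{e:tent}. For the second, note that the Wick
products factorise between $G$ and $\zeta'$. So, given $\zeta'$, each $v_I'$ is centred. It depends
only on those $G_j$ that lie within $K$ blocks of $I$. Split the blocks into $2K+1$ residue classes
and apply the Marcinkiewicz--Zygmund inequality. The increment of the second sum over $[t,t']$ is
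then $O(h_*^{-1/2}m_s(h_*)|t'-t|^{1/2})$ in every $L^r$. By Kolmogorov's criterion,
\[
 \big\|\|v(s)\|_\alpha\big\|_p\le V(s):=C\sum_{1/n\le h\le h_*}h^{-\alpha-\kappa/2}m_s(h)
 +Ch_*^{-1/2}m_s(h_*).
\]
The function $(1-s^2)^{-1/2}$ is integrable, and $\int_0^{s_*}(1-s^2)^{-1}\dd s\lesssim\log n$.
Hence $\mathcal L:=\int_0^{s_*}V(s)\dd s$ is bounded by the right side of \eqref{e:coupling}.

\emph{Step 3: duality.} For bounded Lipschitz $\psi$, consider the Hopf--Lax transform
\[
 \psi_t(x)=\inf_{x'}\Big\{\psi(x')+\frac{\|x-x'\|_\alpha^p}{p\,t^{p-1}}\Big\},\qquad\psi_0=\psi .
\]
It is Lipschitz in $(t,x)$ and $\|\psi_t\|_\infty\le\|\psi\|_\infty$. Convexity gives
$\psi_{t+r}(x+rv)\le\psi_t(x)+r\|v\|_\alpha^p/p$. So, for almost every $(t,x)$ and all $v$,
\[
 \partial_t\psi_t(x)+v\cdot\nabla\psi_t(x)\le\|v\|_\alpha^p/p .
\]
Put $t(s)=\mathcal L^{-1}\int_0^sV$. Because of $\zeta'$, the vector $S_s$ has a density, which is
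$C^1$ in $s$ with values in $L^1$. Apply the last inequality with $v=v(s)/t'(s)$. With
\eqref{e:deriv}, this gives, for almost every $s$,
\[
 \frac{\mathrm d}{\mathrm ds}\E\psi_{t(s)}(S_s)\le t'(s)\mathcal L^p/p+Cn^{-4p}\|\psi\|_\infty .
\]
Thus $\E\psi_1(S_{s_*})-\E\psi(S_0)\le\mathcal L^p/p+Cn^{-4p}\|\psi\|_\infty$.

Let $R=Ln^3$ and consider the cost $c(x,x')=\min(\|x-x'\|_\alpha,R)^p/p$. By Kantorovich duality
\cite[Theorem 5.10]{Villani}, the optimal cost is the supremum of
$\E\psi^c(S_{s_*})-\E\psi(S_0)$ over Lipschitz functions $\psi$ with $0\le\psi\le R^p$. Here
$\psi^c(x)=\inf_{x'}\{\psi(x')+c(x,x')\}\le\psi_1(x)$. An optimal coupling therefore satisfies
\[
 \E\|S_{s_*}-S_0\|_\alpha^p\le\mathcal L^p+Cn^{-4p}R^p+R^{-p}\,\E\|S_{s_*}-S_0\|_\alpha^{2p}
 \le\mathcal L^p+C(L/n)^p .
\]
This proves \eqref{e:coupling}.
\end{proof}

\section{Proof of the main theorems}\label{s:proof}

Fix $\beta\in(\max(\alpha,1-\gamma),\frac12)$. Put
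\[
 \mathbb U_{s,t}(x)=\int_s^tDU(\mathrm dr,x)\,U_{s,r}(x),\qquad
 Q_I(x)=\Cov_BU_I(x)-|I|a(x).
\]
The quantities in Section~\ref{s:field} are multilinear in the observables. By
Assumption~\ref{a:reg}, the bounds expressed through the norm of $E$ therefore also hold for
derivatives and differences in $x$. By Lemma~\ref{l:eval} with $r=1$, they remain true at random
points that are $\cO(1)$. For instance, $U$ has a version that is $C^3$ in $x$, and
$U_I(\bar x_s)-U_I(\bar x_t)=\cO(|I|^{1/2}|t-s|^\gamma)$. We use this without further comment.

\subsection{Second order expansion of the fluctuation process}

Define
\[
 M_t=\int_0^tJ_s^{-1}U(\mathrm ds,\bar x_s),\qquad u_t=J_tM_t,\qquad
 \bar M_t=\int_0^tJ_s^{-1}a(\bar x_s)^{1/2}\dd W_s .
\]
Then $u=\mathcal S\int U(\mathrm ds,\bar x_s)$ and $z=J\bar M$. Lemma~\ref{l:mom} and sewing in
$L^p$ give
\begin{equation}\label{e:M}
 M_{s,t}=J_s^{-1}U_{s,t}(\bar x_s)+\cO(|t-s|^{\frac12+\gamma}),\qquad
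 u_{s,t}=U_{s,t}(\bar x_s)+\cO(|t-s|^\gamma).
\end{equation}
In particular, the H\"older norms of $M$ and $u$ of any order less than $\frac12$ are $\cO(1)$. For
the part of $U$ that comes from $\tilde g$, all these bounds gain a factor $\eps^{1-H}$.

\begin{proposition}\label{p:expand}
Equation \eqref{e:NY} has a unique solution on $[0,1]$. There is a process $w=w^\eps$ such that
\[
 \|z^\eps-u-\eta w\|_\gamma=\cO(\eta^{3/2}),\qquad\|w\|_\beta=\cO(1),\qquad
 w_t=\mathbb U_{0,t}(x_0)+\cO(t^{\beta+\gamma}).
\]
In particular, $\|z^\eps-u\|_\beta=\cO(\eta)$.
\end{proposition}
\begin{proof}
\emph{Step 1: a priori bounds.} Let $\gamma'=\frac12+\frac18(H-\frac12)>\gamma$. Interpolating
between the two bounds of Lemma~\ref{l:mom} gives $Z_I=\cO(\eta^{-1/8}|I|^{\gamma'})$. By
Kolmogorov's criterion and Lemma~\ref{l:eval},
\[
 \mathsf N:=1+\sup_x(1+|x|)^{-1/4}\max_{k\le3}\|D^kU(x)\|_\gamma=\cO(\eta^{-1/8}).
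\]
On the ball of radius $R\ge1$, the field that drives \eqref{e:NY} thus has $C^\gamma(C^1)$ norm at
most $\rho=\mathsf CR^{1/4}$. Consider the solution until it leaves this ball. By \eqref{e:young},
its H\"older seminorm is at most $2\rho$ on intervals of length $c\rho^{-1/\gamma}$. Its global
seminorm is therefore at most $C\rho^{1/\gamma}\le\mathsf CR^{1/2}$. For a suitable $R=\cO(1)$ it
never leaves the ball. This gives global existence and $\|x^\eps\|_\gamma=\cO(1)$.

The difference $e=x^\eps-\bar x$ satisfies
\begin{equation}\label{e:e}
 e=\mathcal S\Big[\eta\int U(\mathrm ds,\bar x+e)
 +\int\big(\bar F(\bar x+e)-\bar F(\bar x)-D\bar F(\bar x)e\big)\dd\mathbf B\Big].
\end{equation}
Let $r(t)$ be the $\gamma$-H\"older norm of $e$ on $[0,t]$. It is continuous and $r(0)=0$, because
$e$ is H\"older continuous of an order greater than $\gamma$. By \eqref{e:e} and Young's
inequality, $r(t)\le\mathsf C(\eta\mathsf N+r(t)^2)$ as long as $r(t)\le1$. On the event
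$\{8\mathsf C^2\eta\mathsf N\le1\}$, it follows that $r$ never reaches $2\mathsf C\eta\mathsf N$.
The complement of this event has probability $O(\eps^N)$ for every $N$, and there we use
$\|e\|_\gamma=\cO(1)$. Since also $\|u\|_\gamma\le\mathsf C\mathsf N$, we conclude that
\[
 \Theta:=\mathsf N+\|z^\eps\|_\gamma+\|u\|_\gamma=\cO(\eta^{-1/8}).
\]

\emph{Step 2: expansion.} For a path $v$ put
\[
 \Gamma(v)=\int DU(\mathrm ds,\bar x_s)v_s+\frac12\int D^2\bar F(\bar x_s)(v_s,v_s)\dd\mathbf B_s .
\]
In \eqref{e:e}, expand $U$ to first order and $\bar F$ to second order, with integral remainders.
This gives $z^\eps=u+\eta\mathcal S\Gamma(z^\eps)+\eta^2\mathcal S\mathcal R$. The remainder
$\mathcal R$ is a weighted average, over $l\in[0,1]$, of
\[
 \int D^2U(\mathrm ds,\bar x+le)(z^\eps,z^\eps)\quad\text{and}\quad
 \int D^3\bar F(\bar x+le)(z^\eps,z^\eps,z^\eps)\dd\mathbf B .
\]
Young's inequality gives $\|\mathcal R\|_\gamma\le\mathsf C\Theta^3$. Hence
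$\|z^\eps-u\|_\gamma\le\mathsf C\eta\Theta^3$, and then
$\|\Gamma(z^\eps)-\Gamma(u)\|_\gamma\le\mathsf C\eta\Theta^4$. With $w=\mathcal S\Gamma(u)$ we get
\[
 \|z^\eps-u-\eta w\|_\gamma\le\mathsf C\eta^2\Theta^4=\cO(\eta^{3/2}).
\]

\emph{Step 3: the bounds on $w$.} Let
$\Xi_{s,t}=DU_{s,t}(\bar x_s)u_s+\mathbb U_{s,t}(\bar x_s)$. For fixed $\eps$ the second term is of
order $|t-s|^{2H}$. So the Riemann sums of $\Xi$ converge to the first integral in $\Gamma(u)$.
Chen's relation gives
\begin{align*}
 \delta\Xi_{s,r,t}={}&\big(DU_{r,t}(\bar x_s)-DU_{r,t}(\bar x_r)\big)u_r
 -DU_{r,t}(\bar x_s)\big(u_{s,r}-U_{s,r}(\bar x_s)\big)\\
 &+\mathbb U_{r,t}(\bar x_s)-\mathbb U_{r,t}(\bar x_r).
\end{align*}
By Lemma~\ref{l:mom} and \eqref{e:M}, this is $\cO(|t-s|^{1/2+\gamma})$. Sewing in $L^p$ yields
\[
 \int_s^tDU(\mathrm dr,\bar x_r)u_r=\Xi_{s,t}+\cO(|t-s|^{\frac12+\gamma})=\cO(|t-s|^{\frac12}).
\]
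The second integral in $\Gamma(u)$ is controlled by Young's inequality, as $\beta+\gamma>1$. Hence
$\|w\|_\beta=\cO(1)$. Finally, $w=\Gamma(u)+\int D\bar F(\bar x)w\dd\mathbf B$ and $u_0=w_0=0$. So
the two integrals against $\mathbf B$ are $\cO(t^{\beta+\gamma})$ at time $t$, while
$\Xi_{0,t}=\mathbb U_{0,t}(x_0)$.
\end{proof}

\subsection{Freezing the averaged motion}

Fix a small $\kappa>0$, with $\kappa<\min(\frac12-\alpha,\frac1{20})$. Let $n$ be the power of two
with $\eps^{1-\kappa}\le1/n<2\eps^{1-\kappa}$, and put $\cH_j=\mathcal G_{j/n}$. Let $h\ge1/n$ be a
dyadic length and let $\varsigma\in[0,1]$. Write $s_j$ for the left endpoint of the dyadic interval
of length $h$ that contains $I_j$. Define
\begin{equation}\label{e:XG}
 X_j=J_{s_j}^{-1}U_{I_j}(\bar x_{s_j}),\qquad
 G_j=J_{s_j}^{-1}\big(a(\bar x_{s_j})+\varsigma^2\mathrm{Id}\big)^{1/2}W_{I_j}.
\end{equation}
As in Section~\ref{s:coupling}, we regard $X$ and $G$ as piecewise linear paths.

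\begin{lemma}\label{l:freeze}
We have $\|M-X\|_\alpha+\|\bar M-G\|_\alpha=\cO(h^\gamma+\varsigma+n^{\alpha-\frac12+\kappa})$.
\end{lemma}
\begin{proof}
The $(\frac12-\kappa)$-H\"older norms of $M$ and $\bar M$ are $\cO(1)$. Replacing these paths by
their piecewise linear interpolations thus costs $\cO(n^{\alpha-1/2+\kappa})$. By Kolmogorov's
criterion, it now suffices to show that the increments of $M-X$ and $\bar M-G$ between grid points
$s<t$ are $\cO((h^\gamma+\varsigma)|t-s|^{1/2})$. For $\bar M-G$ this follows from It\^o's isometry
given $B$, since $a^{1/2}$ is Lipschitz.

Put $r_j=M_{I_j}-X_j$. By \eqref{e:M}, $r_j=\cO(n^{-1/2}h^\gamma)$. The paths $J$ and $\bar x$ are
$\sigma(B)$-measurable. So for $j\ge2$, the variable $\E[r_j\,|\,\cH_{j-2}]$ is given by the same
expression as $r_j$, with $U$ replaced by $\E[U\,|\,\cH_{j-2}]$. Apply Lemma~\ref{l:mix} with
$\ell=\eps^{-\kappa}$. The increments of this new field over $I\subset I_j$ are
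$\cO(\eps^N|I|^H)$ for every $N$. Sewing gives $\E[r_j\,|\,\cH_{j-2}]=\cO(\eps^N)$. The variables
$r_j-\E[r_j\,|\,\cH_{j-2}]$ are martingale differences along even $j$ and along odd $j$.
Burkholder's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:Delta}
Take $h\asymp\eps^{2/3}$, $\varsigma=0$ and $\vartheta=\min(\frac13,2-2H)$. For a dyadic interval
$I=[s,t]$ with $|I|\ge1/n$, put $\Delta_I=\Cov_BX_I-\Cov_BG_I$. Then
$\Delta_I=\cO(\eps^\vartheta|I|^{1-\vartheta})$. If $|I|\ge h$, then
\begin{equation}\label{e:Delta}
 \Delta_I=J_s^{-1}Q_I(\bar x_s)J_s^{-\top}
 +\cO\big(\eps^{1/3}|I|+\eps^\vartheta|I|^{1-\vartheta+\gamma}\big).
\end{equation}
\end{lemma}
\begin{proof}
For $|I|\le h$ the coefficients in \eqref{e:XG} are constant on $I$, and Lemma~\ref{l:cov}(1)
applies. For $|I|\ge h$, let $\Xi_I$ be the first term on the right of \eqref{e:Delta}. It is
$\cO(\eps^\vartheta|I|^{1-\vartheta})$. By Lemma~\ref{l:cov}(3),
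\[
 \Delta_I=\sum_{A\subset I,\ |A|=h}\Xi_A+\cO(\eps|I|/h).
\]
If $A$ has halves $A_\pm$, parts (1) and (3) of the same lemma give
\[
 \Xi_A-\Xi_{A_-}-\Xi_{A_+}=\cO\big(\eps+\eps^\vartheta|A|^{1-\vartheta+\gamma}\big).
\]
Sum this over the fewer than $|I|/h$ dyadic intervals $A\subset I$ with $|A|>h$. Since
$\gamma>\vartheta$ and $\eps/h\asymp\eps^{1/3}$, we obtain \eqref{e:Delta}. The bound on $\Delta_I$
follows.
\end{proof}

\subsection{Proof of Theorem~\ref{t:upper}}

We may assume that $p\ge2$, that $\eps$ is small and that $5\kappa\le\delta$. We apply
Proposition~\ref{p:coupling} to \eqref{e:XG} conditionally on $B$, so that $\sigma_j$, $L$ and
$\omega$ are functions of $B$.

Given $B$, the $X_j$ are centred and adapted, and the $G_j$ are independent Gaussian vectors. By
Lemma~\ref{l:mom}, both $X_j$ and $G_j$ are $\cO(n^{-1/2})$. By Lemma~\ref{l:mix} with
$\ell=\eps^{-\kappa}$, the left side of \eqref{e:hb} is $\cO(\eps^N)$ for every $N$. The number of
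conditions is polynomial in $n$. Hence the conditions that do not involve $\sigma_j$ hold with
\begin{equation}\label{e:L}
 L=\cO(\eps^{-\kappa'})\qquad\text{for every }\kappa'>0 .
\end{equation}
Below we choose $\sigma_j$ so that the remaining conditions also hold with \eqref{e:L}.

Given $B$, glue the joint law of $(z^\eps,M,X)$, an optimal coupling of $X$ and $G$, and the joint
law of $(G,\bar M)$. The optimal coupling can be chosen measurably in $B$
\cite[Corollary 5.22]{Villani}. We have
\[
 z^\eps-z=(z^\eps-u)+J\big((M-X)+(X-G)+(G-\bar M)\big),
\]
and multiplication by $J$ has norm at most $\mathsf C$ for $\|\cdot\|_\alpha$.
Propositions~\ref{p:coupling} and~\ref{p:expand} and Lemma~\ref{l:freeze} now give
\begin{equation}\label{e:master}
\begin{split}
 \dqu_{p,\alpha}(\eps)\lesssim{}&\eta+h^\gamma+\varsigma+\eps^{\frac12-\alpha-4\kappa}
 +\eps^{-4\kappa}(\eps/h_*)^{\frac12}\\
 &+\|\omega(h_*)\|_{2p}+\sum_{1/n\le r\le h_*}r^{\frac12-\alpha-\kappa}\|\omega(r)\|_{2p},
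\end{split}
\end{equation}
where $r$ runs over dyadic lengths.

\medskip\noindent\emph{The elliptic case.} Take $h$, $\varsigma$ and $\vartheta$ as in
Lemma~\ref{l:Delta}, and take $h_*=1$. Let $\sigma_j=\sigma\,\mathrm{Id}$, where $\sigma^2$ is the
infimum over $t$ of the least eigenvalue of $J_t^{-1}a(\bar x_t)J_t^{-\top}$. Ellipticity gives
$\sigma^{-1}=\cO(1)$, so \eqref{e:ha} holds with \eqref{e:L}. By Lemma~\ref{l:Delta},
$\omega(r)=\cO((\eps/r)^\vartheta r^{-\kappa})$. For $\eps\le r\le1$,
\[
 \eps^\vartheta r^{\frac12-\alpha-\vartheta-2\kappa}
 \le r^\kappa\max\big(\eps^\vartheta,\eps^{\frac12-\alpha-3\kappa}\big).
\]
Also $h^\gamma\lesssim\eps^{1/3}$. So \eqref{e:master} is
$O(\eta+\eps^{1/3}+\eps^{2-2H}+\eps^{1/2-\alpha-\delta})$. The term $\eps^{1/3}$ can be dropped,
since $\min(H-\frac12,2-2H)\le\frac13$. This proves the second statement.

\medskip\noindent\emph{The general case.} By the remark after \eqref{e:M}, the contribution of
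$\tilde g$ to $\|M\|_\alpha$ is $\cO(\eps^{1-H})$. At the cost of adding $\eps^{1-H}$ to
\eqref{e:master}, we may therefore replace $\tilde g$ by $0$ in the definitions of $M$, $X$ and
$Q$. Take
\[
 \varsigma=\eps^{1/4},\qquad h=h_*\asymp\eps^{1/(4\gamma)},\qquad
 P(x)=\big(a(x)+\varsigma^2\mathrm{Id}\big)^{-1/2},\qquad
 \sigma_j=J_{s_j}^{-1}P(\bar x_{s_j})^{-1}.
\]
Then $\Cov_BG_j=\sigma_j\sigma_j^\top/n$ and $|\sigma_j^{-1}|\le\mathsf C\eps^{-1/4}$.

Let $\theta_0=\min(\frac14,1-H)$. Since $1-\frac1{4\gamma}>\frac12$, there is $\vartheta<\frac12$
with
\[
 \vartheta\le2-2H\qquad\text{and}\qquad\vartheta\Big(1-\frac1{4\gamma}\Big)>\theta_0 .
\]
Indeed, take $\vartheta=2-2H$ if $H>\frac34$, and $\vartheta$ close to $\frac12$ otherwise.

The rows $\phi$ of $P(x)\tilde f(x,\cdot)$ satisfy $|\phi|_*\le1$ and
$\|\phi\|\lesssim\eps^{-1/4}$. By Lemma~\ref{l:cov}(2), for every $\kappa'>0$,
\begin{equation}\label{e:white}
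 P(x)Q_I(x)P(x)=\cO(\eps^{\vartheta-\kappa'}|I|^{1-\vartheta}).
\end{equation}
The Lipschitz constant of $P$ is bounded by a fixed power of $1/\eps$. So Lemma~\ref{l:eval}
applies with $r$ a fixed power of $\eps$, and \eqref{e:white} also holds at $x=\bar x_{s_j}$.
Taking $I=I_j$, we find $\E_B|\sigma_j^{-1}X_j|^2=\cO(\eps^{-\kappa'}/n)$. Thus \eqref{e:ha} holds
with \eqref{e:L}.

If $I$ lies in the block with left endpoint $s$, then
\[
 \sigma_I^{-1}(\Cov_BX_I-\Cov_BG_I)
 =P(\bar x_s)\big(Q_I(\bar x_s)-\varsigma^2|I|\,\mathrm{Id}\big)J_s^{-\top}.
\]
Since $P^{-1}$ is bounded and $|\varsigma^2P|\lesssim\varsigma$, we get
$\omega(r)=\cO(\eps^{-\kappa}(\eps/r)^\vartheta+\varsigma)$. As in the elliptic case, the sum in
\eqref{e:master} is $O(\varsigma+\eps^{\vartheta-\kappa}+\eps^{1/2-\alpha-4\kappa})$. If $\kappa$
is small enough, the choice of $\vartheta$ shows that $\eps^{\vartheta-\kappa}$,
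$\|\omega(h_*)\|_{2p}$ and $\eps^{-4\kappa}(\eps/h_*)^{1/2}$ are all $O(\eps^{\theta_0})$. Also
$h^\gamma\asymp\eps^{1/4}$. Hence
\[
 \dqu_{p,\alpha}(\eps)\lesssim\eta+\eps^{1/4}+\eps^{1-H}+\eps^{\frac12-\alpha-\delta}.
\]
The term $\eps^{1/4}$ can be dropped, since $\min(H-\frac12,1-H)\le\frac14$. \qed

\subsection{Proof of Theorem~\ref{t:lower}}

\noindent\emph{Statement 1.} We have $\E z_t=\E u_t=0$, because both variables are centred given
$B$. Taking expectations in the Riemann sums that define $\mathbb U$, we get
\[
 \E\,\mathbb U_{0,t}(x_0)=C_H\sum_{k=1}^m\int_0^{t/\eps}(t-\eps r)\,r^{2H-2}\,
 \E\big[D\tilde f_k(x_0,y_r)\tilde f_k(x_0,y_0)\big]\dd r+O(\eps^{2-2H}).
\]
The error term is the contribution of $\tilde g$. The right side tends to $t\,b(x_0)$. By
Proposition~\ref{p:expand},
\[
 \liminf_{\eps\to0}\eta^{-1}|\E z^\eps_t-\E z_t|\ge t|b(x_0)|-Ct^{\beta+\gamma}.
\]
This is positive for small $t$, since $\beta+\gamma>1$.

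\medskip\noindent\emph{Statement 2.} Use the parameters of Lemma~\ref{l:Delta}, with $\alpha=0$.
Here $\vartheta=2-2H<\frac13$ and $\eta\le\eps^{1/3}$. Let $t$ be a fixed negative power of two. By
Proposition~\ref{p:expand} and Lemma~\ref{l:freeze},
\[
 z^\eps_t=J_tX_{[0,t]}+\cO(\eps^{1/3}),\qquad z_t=J_tG_{[0,t]}+\cO(\eps^{1/3}).
\]
Since $J_t=\mathrm{Id}+\cO(t^\gamma)$, Lemma~\ref{l:Delta} gives
\begin{equation}\label{e:second}
 \E_B|z^\eps_t|^2-\E_B|z_t|^2
 =\tr Q_{[0,t]}(x_0)+\cO\big(\eps^\vartheta t^{1-\vartheta+\gamma}+\eps^{1/3}\big).
\end{equation}

Suppose that $c_0(x_0)>0$. In $\E\tr Q_{[0,t]}(x_0)$, the terms involving only $\tilde f$
contribute $O(\eps)$, by \eqref{e:meanQ}. The mixed terms have mean zero. The term involving only
$\tilde g$ is $\eps^\vartheta(tc_0(x_0)+o(1))$. As $\gamma>\vartheta$, for small fixed $t$ the mean
of \eqref{e:second} is at least $c\eps^\vartheta$.

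Suppose instead that $c_k(x_0)>0$ for some $k\ge1$. Let
$R(r)=\E\langle\tilde f_k(x_0,y_0),\tilde f_k(x_0,y_{|r|})\rangle$ and
$R_\eps=\eps^{-1}R(\cdot/\eps)$. The projection of $\eps^{-\vartheta}\tr Q_{[0,t]}(x_0)$ on the
second chaos of $B^k$ has variance
\[
 2C_H^2\int_{[0,t]^4}R_\eps(r-s)R_\eps(r'-s')\,|r-r'|^{2H-2}|s-s'|^{2H-2}\dd r\dd s\dd r'\dd s' .
\]
The kernel $|r-r'|^{2H-2}$ belongs to $L^2([0,t]^2)$, and $R_\eps/c_k(x_0)$ is an approximate
identity. So this variance tends to a positive multiple of $c_k(x_0)^2t^{4H-2}$, and
$4H-2=2(1-\vartheta)$. By equivalence of moments,
$\|\tr Q_{[0,t]}(x_0)\|_1\gtrsim\eps^\vartheta t^{1-\vartheta}$ for small $\eps$. Thus for small
fixed $t$ the $L^1$ norm of \eqref{e:second} is at least $c\eps^\vartheta$.

It remains to replace $|x|^2$ by a Lipschitz function. The function
$\psi_A(x)=|x|^2-(|x|-A)_+^2$ is $2A$-Lipschitz, and
\[
 \big|(|x|-A)_+^2-(|x'|-A)_+^2\big|\le A^{-1}|x-x'|\,(|x|^2+|x'|^2).
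\]
Use the coupling of Theorem~\ref{t:upper}(2), with $p=2$. Replacing $|\cdot|^2$ by $\psi_A$ then
changes the left side of \eqref{e:second} by at most $C\eps^\vartheta/A$ in $L^1$. Taking $A$ large
gives both lower bounds.

\medskip\noindent\emph{Statement 3.} Here $z=0$. By Proposition~\ref{p:expand} and the remark after
\eqref{e:M},
\[
 z^\eps_t=U_{0,t}(x_0)+\cO(\eps^{1-H}t^\gamma+\eta).
\]
We have $\E|U_{0,t}(x_0)|^2=\eps^{2-2H}(tc_0(x_0)+o(1))$ and
$\|U_{0,t}(x_0)\|_4\lesssim\eps^{1-H}t^{1/2}$. H\"older's inequality gives
$\E|U_{0,t}(x_0)|\gtrsim\eps^{1-H}t^{1/2}$ for small $\eps$. As $\gamma>\frac12$ and
$\eta=o(\eps^{1-H})$, it suffices to fix a small $t$.

\medskip\noindent\emph{Statement 4.} Take $t=\varrho\eps$ with $\varrho\in(0,1)$ fixed. Then
$z_t=a(x_0)^{1/2}W_t+\cO(t^{1/2+\gamma})$, while
\[
 z^\eps_t=U_{0,t}(x_0)+\cO(t^\gamma+\eta t^\beta)
 =\cO(\varrho^H\eps^{1/2}+\eps^\gamma+\eta\eps^\beta).
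\]
Since $\beta>1-H$, we obtain
$\E|z_t|-\E|z^\eps_t|\ge(c\varrho^{1/2}-C\varrho^H-o(1))\eps^{1/2}$. Choose $\varrho$ small, and
note that $x\mapsto t^{-\alpha}|x_{0,t}|$ is $1$-Lipschitz for $\|\cdot\|_\alpha$. \qed

\begin{remark}\label{r:log}
Theorem~\ref{t:upper} is false with $\delta=0$. Take $d=m=1$, $g=0$ and $f=\phi(y)$, with $\phi$
bounded and centred and $a>0$. Let $t=\varrho\eps$. Given $y$, the increments of $z^\eps$ over the
intervals $[jt,(j+1)t]\subset[0,1]$ are centred Gaussian with variance at most
$C\varrho^{2H}\eps$. The expected maximum of their moduli is thus at most
$C\varrho^H(\eps\log(1/t))^{1/2}$. For $z=a^{1/2}W$ the same quantity is at least
$c\varrho^{1/2}(\eps\log(1/t))^{1/2}$. Fixing a small $\varrho$, we get
\[
 \dan_{1,\alpha}(\eps)\gtrsim\eps^{\frac12-\alpha}\sqrt{\log(1/\eps)} .
\]
For $\alpha$ close to $\frac12$ this contradicts both bounds with $\delta=0$.
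\end{remark}

\appendix
\section{Proof of Lemma~\ref{l:fact}}\label{s:app}

By Bernstein's inequality, each partial derivative is a bounded operator on $\mathcal B$, with norm
at most $\Omega$. We work in the commutative Banach algebra that these operators generate. In it,
$e^{x\cdot\nabla}$ is the translation by $x$ and has norm one.

Fix $s\in[0,1]$ and put $Y_j=sX_j\cdot\nabla_j$. By \eqref{e:ha}, the norm of $Y_j$ is $O(\tau)$ in
$L^q$. By \eqref{e:hb}, every monomial $P$ of degree at most $K$ in $(Y_j)_{j\ge i+2}$ satisfies
\begin{equation}\label{e:opmix}
 \big\|\E[P\,|\,\cH_i]-\E P\big\|_2\lesssim n^{K/2}n^{-2K}\le\tau^K .
\end{equation}
For an interval of integers $[i,j]$, possibly empty, put
\[
 \varphi_{i,j}=\E\,e^{Y_i+\dots+Y_j},\qquad
 \Lambda_{i,j}=\sum_{k=2}^{K-1}\frac{s^k}{k!}\sum_{\mathbf j\in[i,j]^k\text{ connected}}
 \mathsf c_{\mathbf j}[\nabla_{j_1},\dots,\nabla_{j_k}].
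\]
Note that $\|\varphi_{i,j}\|\le1$.

\medskip\noindent\emph{Step 1: short intervals.} If $j-i\le K$, then
\begin{equation}\label{e:short}
 \varphi_{i,j}=e^{\Lambda_{i,j}}+O(\tau^K),\qquad\|\Lambda_{i,j}\|\lesssim\tau^2 .
\end{equation}
To see this, expand $\varphi_{i,j}$ to degree $K-1$. The Taylor remainder is $O(\tau^K)$, because
translations have norm one. By the moment-cumulant formula, the expansion agrees up to degree $K-1$
with that of the exponential of the cumulant series. This proves \eqref{e:short} with all tuples
included in $\Lambda_{i,j}$. A tuple that is not connected skips a value. By \eqref{e:opmix}, the
moments factorise across that value up to $O(\tau^K)$, so its cumulant contributes $O(\tau^K)$.

\medskip\noindent\emph{Step 2: adding one variable.} We claim that for all $i\le j$,
\begin{equation}\label{e:step}
 \varphi_{i,j}=e^{\Lambda_{i,j}-\Lambda_{i,j-1}}\varphi_{i,j-1}+O(\tau^K).
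\end{equation}
If $j-i\le K$, this follows from \eqref{e:short}. Otherwise put $l=j-K$. Let $(Y',\cH')$ be an
independent copy of $(Y,\cH)$, and let $Z=\sum_{r=l}^{j-1}(Y_r+Y'_r)$. Then
\begin{equation}\label{e:dup}
 \varphi_{i,j}\varphi_{l,j-1}-\varphi_{i,j-1}\varphi_{l,j}
 =\E\Big[e^{Y_i+\dots+Y_{l-1}}\big(e^{Z+Y_j}-e^{Z+Y'_j}\big)\Big].
\end{equation}
Expand the last bracket to degree $K-1$, with error $O(\tau^K)$. We obtain a bounded number of
terms
\[
 (Y_{r_1}+Y'_{r_1})\cdots(Y_{r_k}+Y'_{r_k})\,\big(Y_j^{k'}-(Y'_j)^{k'}\big),
 \qquad k+k'<K,\quad r_1,\dots,r_k\in[l,j-1].
\]
In each term some $r\in[l,j-1]$ does not occur, since this interval has $K$ elements. Let $P$ be
the product of the factors with index greater than $r$. It changes sign when $Y$ and $Y'$ are
exchanged, so $\E P=0$. By \eqref{e:opmix} and independence, its conditional expectation given
$\cH_{r-1}\vee\cH'_{r-1}$ is $O(\tau^K)$ in $L^2$. All the other factors in \eqref{e:dup} are
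measurable for this $\sigma$-algebra, and their product is bounded in $L^2$.

Hence \eqref{e:dup} is $O(\tau^K)$. Now apply \eqref{e:short} to $\varphi_{l,j}$ and
$\varphi_{l,j-1}$. Connectedness gives
$\Lambda_{l,j}-\Lambda_{l,j-1}=\Lambda_{i,j}-\Lambda_{i,j-1}$, and \eqref{e:step} follows.

\medskip\noindent\emph{Step 3: summation.} We show by downward induction on $i$ that
\begin{equation}\label{e:global}
 \|\varphi_{i,n}-e^{\Lambda_{i,n}}\|\le Cn\tau^K,\qquad\|e^{\Lambda_{i,n}}\|\le2 .
\end{equation}
This is trivial for $i=n+1$. For $i\le n$, write
\[
 \varphi_{i,n}-e^{\Lambda_{i,n}}=\sum_{j=i}^ne^{\Lambda_{i,n}-\Lambda_{i,j}}
 \big(\varphi_{i,j}-e^{\Lambda_{i,j}-\Lambda_{i,j-1}}\varphi_{i,j-1}\big).
\]
The operator $\Lambda_{i,n}-\Lambda_{i,j}-\Lambda_{j+1,n}$ involves only connected tuples that
contain both $j$ and $j+1$. Its norm is therefore $O(\tau^2)$. By the induction hypothesis, the
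prefactors in the sum have norm at most $3$ for large $n$. So \eqref{e:step} gives the first bound
in \eqref{e:global}, with $C$ independent of $i$. The second follows, since
$\|\varphi_{i,n}\|\le1$ and $Cn\tau^K\le1$ for large $n$.

\medskip\noindent\emph{Step 4: differentiation.} Write $\varphi(s)=\varphi_{1,n}$,
$\Lambda(s)=\Lambda_{1,n}$ and $\rho(s)=\varphi(s)-e^{\Lambda(s)}$. The first two derivatives of
$\Lambda$ have norm $O(n)$, and $\|\varphi''\|=O(n^2)$. By \eqref{e:global},
$\|\rho\|=O(n\tau^K)$ and $\|\rho''\|=O(n^2)$, uniformly on $[0,1]$. Comparing $\rho'$ with a
difference quotient of step $\tau^{K/2}$, we get $\|\rho'\|=O(n^2\tau^{K/2})$. Therefore
\[
 \varphi'(s)=\Lambda'(s)\varphi(s)+O(n^2\tau^{K/2}).
\]
Apply this identity to $\Psi$ and evaluate at the origin. \qed

\end{document}
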